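\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\under}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
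\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Localisations along Quillen bifunctors via lifting]{Localisations along Quillen bifunctors via lifting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Quillen adjunction of two variables from $\C\times\D$ to $\E$, Guti\'errez and Roitzheim localised and colocalised $\E$ at morphisms and objects of $\C$, and characterised the local objects and the colocal equivalences by means of the right adjoints. We give a simpler proof of their theorem, in which homotopy orthogonality is replaced by an ordinary lifting property. No properness or presentability of $\D$ is used. If the generating cofibrations of $\D$ do not have cofibrant domains, we use that $\E$ is left proper, as it is in their construction. A four-element example shows that the theorem is false otherwise.
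\end{abstract}

\maketitle

\section*{Introduction}

A left Quillen bifunctor $\otimes\colon\C\times\D\to\E$ makes it possible to localise $\E$ at a set $\calS$ of morphisms of $\C$, by inverting the pushout-products $\calS\pp I_\D$ with the generating cofibrations of $\D$. Barwick constructed enriched localisations in this way, assuming that the maps in $I_\D$ have cofibrant domains \cite[Theorem 4.46]{Bar10}. A recent treatment of the enriched case, by way of left Quillen functors into the arrow category, is given by Grady and Pavlov in \cite[Section 2.3]{GP26}.

General bifunctors were studied by Guti\'errez and Roitzheim in \cite{GR17}. Their main result \cite[Theorem 2.14]{GR17} says that a fibrant object $Z$ of $\E$ is $\calS\pp I_\D$-local precisely when
$$
\Hom_l(f,Z)\colon\Hom_l(B,Z)\longrightarrow\Hom_l(A,Z)
$$
is a weak equivalence in $\D$ for all $f\colon A\to B$ in $\calS$. It also expresses this condition in terms of homotopy generators of $\D$, and has a counterpart for colocal equivalences. The statements about homotopy generators are formal, and the substance lies in the statement about $I_\D$. In \cite{GR17} locality is converted into a family of homotopy fibre squares in function complexes of $\D$. One then invokes the theorem that homotopy orthogonality to the generating cofibrations detects weak equivalences \cite[Theorem 17.8.18]{Hir03}.

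In this paper we show that neither step is needed. The map $\Hom_l(f,Z)$ is a fibration, so we only have to ask whether it has the right lifting property with respect to $I_\D$. Choose a simplicial resolution $\bZ$ of $Z$ and consider, for $i$ in $I_\D$, the Kan fibration $\E(f\pp i,\bZ)$. If it is trivial, then it is surjective on vertices, and this \emph{is} the required lifting property. Conversely, if $\Hom_l(f,Z)$ is a weak equivalence, then $\E(f\pp i,\bZ)$ is trivial by Quillen's axiom SM7 for resolutions. When the maps in $I_\D$ have cofibrant domains, there is nothing more to prove.

For other domains we add one lemma, which uses left properness of $\E$ in place of that of $\D$. Left properness of $\E$ is assumed in the introduction and in Definition~2.12 of \cite{GR17}, but it is not repeated in their Theorem~2.14. We show that it cannot be omitted there. Remark~\ref{rmk:scope} compares the two statements case by case.

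Several of the ingredients are due to others. Transposing lifting problems across a bifunctor is the calculus of Joyal and Tierney \cite{JT07}, and in the enriched setting the translation between locality and lifting against $\calS\pp I_\D$ appears in \cite[Lemma~2.4]{Bon23}. Our treatment of homotopy generators follows \cite{GR17}. The second half of Lemma~\ref{lem:strict} uses Rezk's observation that left properness makes undercategories homotopy invariant \cite[Section 2]{Rez02}. The counterexample is built on a model structure of Barton; see \cite[Example 5.4]{Hen20}.

\bigskip
There are two sections. Section~1 collects the standard facts on resolutions that we use and derives two lemmas from them. Section~2 contains the theorem, its consequences for the localised model structures, and the counterexample.

\section{Review of resolutions and function complexes}

This section concerns a single model category $\M$. All model categories have functorial factorisations, and our references for them are \cite{Hir03} and \cite{Hov99}.

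\subsection{Resolutions}
By a \emph{resolution} we mean a Reedy fibrant simplicial object $\bZ$ whose structure maps are weak equivalences. Thus the matching maps $\bZ_n\to M_n\bZ$ are fibrations, and each $\bZ_n$ is fibrant. Every fibrant object is, functorially, the object $\bZ_0$ of a resolution \cite[Theorem 5.2.8]{Hov99}. Right Quillen functors preserve resolutions, since they preserve limits, fibrations, and weak equivalences between fibrant objects.

For an object $U$, let $\M(U,\bZ)$ be the simplicial set $[n]\mapsto\M(U,\bZ_n)$. For a map $i\colon X\to Y$ and a map of simplicial objects $\bp\colon\bP\to\bQ$, write
$$
\langle i,\bp\rangle\colon\M(Y,\bP)\longrightarrow\M(X,\bP)\times_{\M(X,\bQ)}\M(Y,\bQ).
$$
The vertices of the target are the commutative squares from $i$ to $\bp_0$. So $\langle i,\bp\rangle$ is surjective on vertices exactly when $\bp_0$ has the right lifting property with respect to $i$.

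Let $\map_\M(-,-)$ denote a homotopy function complex. It preserves weak equivalences in both variables, and its components are the morphisms in $\Ho(\M)$. We use the following basic facts.
\begin{itemize}
\item[(R1)] For cofibrant $U$ and a resolution $\bZ$, there is a natural zigzag of weak equivalences $\M(U,\bZ)\simeq\map_\M(U,\bZ_0)$; see \cite[Section 5.4]{Hov99}.
\item[(R2)] If $i$ is any cofibration and $\bp$ is a Reedy fibration between resolutions, then $\langle i,\bp\rangle$ is a Kan fibration, and it is trivial if $\bp$ is a levelwise weak equivalence \cite[Theorem 16.5.2]{Hir03}. Taking $\bQ$ terminal shows that $\M(i,\bP)$ is a Kan fibration.
\item[(R3)] For a diagram of cofibrant objects $G_\alpha$ we have
$$
\map_\M(\hocolim G_\alpha,Z)\simeq\holim\map_\M(G_\alpha,Z),
$$
naturally in the fibrant object $Z$ \cite[Theorem 19.4.4]{Hir03}.
\end{itemize}
The triviality in (R2) is immediate from the Reedy model structure: lifting $\partial\Delta[n]\to\Delta[n]$ against $\langle i,\bp\rangle$ amounts to lifting $i$ against the $n$th relative matching map of $\bp$, which is a trivial fibration.

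\subsection{Local objects and homotopy generators}
An object $Z$ is \emph{$u$-local}, for a map $u$, if it is fibrant and $\map_\M(u,Z)$ is a weak equivalence. It is \emph{$\calS$-local}, for a class of maps $\calS$, if it is fibrant and $u$-local for all $u$ in $\calS$. A map $h$ is a \emph{$\K$-colocal equivalence}, for a class of objects $\K$, if $\map_\M(K,h)$ is a weak equivalence for all $K$ in $\K$.

We call $\G$ a set of \emph{cofibrant homotopy generators} if its members are cofibrant and each object of $\M$ is weakly equivalent to a homotopy colimit of them. Such a set exists whenever $\M$ is combinatorial \cite[Proposition 4.7]{Dug01}. The next lemma is \cite[Proposition 1.2]{GR17}, and we include its proof.

\begin{lemma}\label{lem:gen}
For a set $\G$ of cofibrant homotopy generators, the $\G$-colocal equivalences are the weak equivalences.
\end{lemma}

\begin{proof}
Weak equivalences are $\G$-colocal equivalences by homotopy invariance. Let $h$ be a $\G$-colocal equivalence, which we may take to be between fibrant objects. Homotopy limits preserve objectwise weak equivalences of Kan complexes, so (R3) shows that $\map_\M(W,h)$ is a weak equivalence for all $W$. By the Yoneda lemma applied to components, $h$ is invertible in $\Ho(\M)$, and hence a weak equivalence.
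\end{proof}

The second lemma says that locality can be tested on strict mapping spaces. A reader interested only in cofibrant domains needs just the first sentence of the proof.

\begin{lemma}\label{lem:strict}
Let $u\colon U\to V$ be a cofibration, and suppose that $U$ is cofibrant or that $\M$ is left proper. A fibrant object $Z$ is $u$-local if and only if $\M(u,\bW)$ is a trivial fibration for every resolution $\bW$ with $\bW_0$ weakly equivalent to $Z$.
\end{lemma}

\begin{proof}
If $U$ is cofibrant, this follows from (R1) and (R2).

Let $\M$ be left proper. The Kan fibration $\M(u,\bW)$ is trivial if and only if its fibres are contractible. A vertex $g\colon U\to W=\bW_0$ of its base makes $\bW$ a resolution in the undercategory $U\under\M$, where $V$ is cofibrant. The fibre over $g$ is
$$
(U\under\M)(V,\bW)\simeq\map_{U\under\M}(V,W).
$$
Choose a cofibration between cofibrant objects $\tilde u\colon\tilde U\to\tilde V$ and a map $\tilde u\to u$ whose components $a\colon\tilde U\to U$ and $\tilde V\to V$ are weak equivalences. Being $u$-local is the same as being $\tilde u$-local. By the cofibrant case, we must therefore show that the following are equivalent, where $W$ ranges over the fibrant objects weakly equivalent to $Z$:
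\begin{itemize}
\item[(1)] $\map_{U\under\M}(V,W)$ is contractible for every $g\colon U\to W$;
\item[(2)] $\map_{\tilde U\under\M}(\tilde V,W)$ is contractible for every $\tilde g\colon\tilde U\to W$.
\end{itemize}
By left properness and 2-out-of-3, $U\amalg_{\tilde U}\tilde V\to V$ is a weak equivalence. So for $\tilde g=ga$ we have
$$
\map_{U\under\M}(V,W)\simeq(U\under\M)(U\amalg_{\tilde U}\tilde V,\bW)\cong(\tilde U\under\M)(\tilde V,\bW)\simeq\map_{\tilde U\under\M}(\tilde V,W).
$$
It remains to see that every $\tilde g$ is weakly equivalent in $\tilde U\under\M$ to a map of the form $ga$ with fibrant target. Factor $\tilde g$ as a cofibration $\tilde U\to W'$ followed by a weak equivalence. Then $W'\to U\amalg_{\tilde U}W'$ is a weak equivalence by left properness, and we take $g$ to be the map from $U$ to a fibrant approximation of this pushout.
\end{proof}

\section{Localisations and colocalisations along a bifunctor}

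We now fix a Quillen adjunction of two variables between arbitrary model categories, prove the theorem, and apply it.

\subsection{Quillen bifunctors}
Our data are a functor $\otimes\colon\C\times\D\to\E$ and natural bijections
$$
\E(A\otimes X,Z)\cong\C(A,\Hom_r(X,Z))\cong\D(X,\Hom_l(A,Z)).
$$
For cofibrations $f\colon A\to B$ in $\C$ and $i\colon X\to Y$ in $\D$, the pushout-product
$$
f\pp i\colon B\otimes X\amalg_{A\otimes X}A\otimes Y\longrightarrow B\otimes Y
$$
is required to be a cofibration, trivial if $f$ or $i$ is. It follows that for a fibration $h$ in $\E$ the adjoint constructions $\Hom_l^\square(f,h)$ and $\Hom_r^\square(i,h)$ are fibrations \cite[Lemma 4.2.2]{Hov99}. Also, $\Hom_l(A,-)$ and $\Hom_r(X,-)$ are right Quillen functors for cofibrant $A$ and $X$.

Throughout, $\calS$ is a class of cofibrations between cofibrant objects of $\C$, and $\K$ is a class of cofibrant objects of $\C$. This is the convention of \cite[Remark 2.11]{GR17}; arbitrary maps and objects are first replaced by cofibrant approximations.

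\subsection{Local objects and colocal equivalences}
We need only the following property of generating cofibrations, which they have by definition.

\begin{definition}
A class $I$ of cofibrations \emph{detects trivial fibrations} if every fibration with the right lifting property with respect to $I$ is trivial.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\G_\D$ be a set of cofibrant homotopy generators of $\D$, and let $I_\D$ be a class of cofibrations of $\D$ that detects trivial fibrations.
\begin{itemize}
\item[{\rm (i)}] For a fibrant object $Z$ of $\E$, consider the conditions:
\begin{itemize}
\item[{\rm (a)}] $Z$ is local with respect to $\calS\pp I_\D$;
\item[{\rm (b)}] $Z$ is local with respect to $\calS\otimes\G_\D$;
\item[{\rm (c)}] $\Hom_r(G,Z)$ is $\calS$-local for all $G$ in $\G_\D$;
\item[{\rm (d)}] $\Hom_l(f,Z)$ is a weak equivalence for all $f$ in $\calS$.
\end{itemize}
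Conditions {\rm (b)}, {\rm (c)} and {\rm (d)} are equivalent. They are equivalent to {\rm (a)} if the maps in $I_\D$ have cofibrant domains or if $\E$ is left proper.
\item[{\rm (ii)}] For a map $h$ of $\E$ with fibrant approximation $\hat h$, these conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $h$ is a colocal equivalence with respect to $\K\otimes\G_\D$;
\item[{\rm (b)}] $\Hom_r(G,\hat h)$ is a $\K$-colocal equivalence for all $G$ in $\G_\D$;
\item[{\rm (c)}] $\Hom_l(K,\hat h)$ is a weak equivalence for all $K$ in $\K$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ and $G$ be cofibrant and let $\bZ$ be a resolution in $\E$. Then $A\otimes G$ is cofibrant, $\Hom_r(G,\bZ)$ and $\Hom_l(A,\bZ)$ are resolutions, and by (R1) the naturally isomorphic simplicial sets
$$
\E(A\otimes G,\bZ)\cong\C(A,\Hom_r(G,\bZ))\cong\D(G,\Hom_l(A,\bZ))
$$
are all homotopy function complexes. Take $\bZ_0=Z$ and substitute $f$ for $A$. The three resulting maps are weak equivalences for all $f$ in $\calS$ and $G$ in $\G_\D$ exactly when (b), (c) and, by Lemma~\ref{lem:gen}, (d) hold, respectively. Substituting instead $K$ for $A$ and a resolution of $\hat h$ for $\bZ$ gives the three conditions of (ii).

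We turn to the equivalence of (a) and (d) in (i). Take $f\colon A\to B$ in $\calS$ and a resolution $\bW$ in $\E$, and put $\bp=\Hom_l(f,\bW)$. This is a map of resolutions. It is a Reedy fibration, because its relative matching maps are the fibrations $\Hom_l^\square(f,\bW_n\to M_n\bW)$. For $i\colon X\to Y$ in $I_\D$, adjunction gives an isomorphism of maps of simplicial sets
\begin{equation}\label{eq:key}
\E(f\pp i,\bW)\cong\langle i,\bp\rangle.
\end{equation}
If $X$ is cofibrant, so is the domain of $f\pp i$, which is obtained from $B\otimes X$ by a pushout of the cofibration $A\otimes i$. Hence Lemma~\ref{lem:strict} applies to $f\pp i$ under either hypothesis.

Assume (a) and take $\bW_0=Z$. By Lemma~\ref{lem:strict} the map \eqref{eq:key} is a trivial fibration, so it is surjective on vertices. Thus the fibration $\bp_0=\Hom_l(f,Z)$ has the right lifting property with respect to $I_\D$, and is therefore trivial. This is (d).

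Assume (d) and let $\bW_0$ be weakly equivalent to $Z$. The functors $\Hom_l(A,-)$ and $\Hom_l(B,-)$ preserve weak equivalences between fibrant objects, so $\bp$ is a levelwise weak equivalence. By (R2) the map \eqref{eq:key} is a trivial fibration, and Lemma~\ref{lem:strict} gives (a).
\end{proof}

The following standard fact \cite[Proposition 13.2.1]{Hir03} was not used above, but is needed in the next remark and in Proposition~\ref{prop:bifunctor}.
\begin{itemize}
\item[(P)] In a left proper model category, let $j$ be a cofibration and let $\tilde j$ be a cofibrant approximation of $j$ which is a cofibration. A fibration with the right lifting property with respect to $\tilde j$ also has it with respect to $j$.
\end{itemize}

\begin{rmk}\label{rmk:scope}
In \cite[Theorem 2.14]{GR17}, $\D$ is combinatorial, $I_\D$ is a set of generating cofibrations, and either their domains are cofibrant or $\D$ is left proper. Theorem~\ref{thm:main} contains every assertion made there, except for the equivalence with (i)(a) when the domains are not cofibrant and $\E$ is not left proper. In that case the assertion is false, by Example~\ref{ex:counter}. The proof in \cite{GR17} passes function complexes through the adjunction at the domains and codomains of $I_\D$, and this requires them to be cofibrant.

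The assertion does hold in the remaining case if $\calS\pp I_\D$ is understood in the derived sense, that is, if each $i$ in $I_\D$ is replaced by a cofibrant approximation which is a cofibration. Indeed, $\D$ is then left proper, so these approximations detect trivial fibrations by (P), and Theorem~\ref{thm:main} applies to them.
\end{rmk}

\subsection{The localised model structures}
In this subsection $\D$ and $\E$ are combinatorial, $I_\D$ is a set of generating cofibrations, and $\calS$ and $\K$ are sets. As in \cite{GR17}, we rely on the general existence theorems. A left proper combinatorial model category has a left Bousfield localisation at any set of maps, and its fibrant objects are the local ones \cite[Theorem 4.7]{Bar10}. A right proper combinatorial model category has a right Bousfield localisation at any set of objects, and its weak equivalences are the colocal equivalences \cite[Section 5]{Bar10}.

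\begin{corollary}\label{cor:structures}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] If $\E$ is left proper, its left Bousfield localisations at $\calS\pp I_\D$ and at $\calS\otimes\G_\D$ are the same model structure $L_\calS\E$. Its fibrant objects are the fibrant objects $Z$ of $\E$ such that $\Hom_l(f,Z)$ is a weak equivalence for all $f$ in $\calS$.
\item[{\rm (ii)}] If $\E$ is right proper, it has a right Bousfield localisation $C_\K\E$ whose weak equivalences are the maps $h$ such that $\Hom_l(K,\hat h)$ is a weak equivalence for all $K$ in $\K$.
\end{itemize}
\end{corollary}

\begin{proof}
A left Bousfield localisation is determined by its local objects, so (i) follows from Theorem~\ref{thm:main}(i). For (ii), colocalise at $\K\otimes\G_\D$ and use Theorem~\ref{thm:main}(ii).
\end{proof}

Since the theorem allows $I_\D$ to be the class of all cofibrations, it also leads directly to \cite[Propositions 2.17 and 2.22]{GR17}.

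\begin{proposition}\label{prop:bifunctor}
Suppose that $\C$ and $\E$ are left proper and combinatorial.
\begin{itemize}
\item[{\rm (i)}] The functor $\otimes\colon L_\calS\C\times\D\to L_\calS\E$ is a left Quillen bifunctor.
\item[{\rm (ii)}] Let $F\colon\E\to\E'$ be left Quillen. If $F\circ\otimes\colon L_\calS\C\times\D\to\E'$ is a left Quillen bifunctor, then $F\colon L_\calS\E\to\E'$ is left Quillen.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), the only new case of the pushout-product axiom is that of a trivial cofibration $j$ of $L_\calS\C$ and a cofibration $i$ of $\D$. Choose $\tilde j$ as in (P). It is an $\calS$-local equivalence, so adding it to $\calS$ does not change condition (i)(c) of Theorem~\ref{thm:main}. By (i)(a), applied to the class of all cofibrations, every fibrant object of $L_\calS\E$ is $\tilde j\pp i$-local. Hence $\tilde j\pp i$ is a trivial cofibration of $L_\calS\E$. For any fibration $h$ of $L_\calS\E$, it follows that $\tilde j$ lifts against the fibration $\Hom_r^\square(i,h)$ of $\C$. By (P) so does $j$. Thus $j\pp i$ lifts against $h$, as required.

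For (ii), the set $\calS\otimes\G_\D$ consists of maps between cofibrant objects, and $F$ sends them to trivial cofibrations. A left Quillen functor that sends a set of such maps to weak equivalences remains left Quillen on the localisation at that set \cite[Proposition 3.3.18]{Hir03}. Now apply Corollary~\ref{cor:structures}(i).
\end{proof}

\subsection{A counterexample}
Finally, we show that left properness of $\D$ cannot take the place of left properness of $\E$ in Theorem~\ref{thm:main}(i).

\begin{ex}\label{ex:counter}
We define two model structures $\D$ and $\E$ on the lattice
$$
\xymatrix{0\ar[r]\ar[d] & y\ar[d]\\ x\ar[r] & 1.}
$$
In both, every map is a fibration, and we list only the non-identity maps.
\begin{itemize}
\item In $\D$, the weak equivalences are $0\to x$ and $y\to 1$, and the cofibrations are $0\to y$ and $x\to 1$.
\item In $\E$, the only weak equivalence is $0\to x$, and the other four maps are the cofibrations. This is Barton's model structure.
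\end{itemize}
The axioms are checked by inspection, since $a\to b$ lifts against $c\to d$ unless $a\le c$, $b\le d$ and $b\not\le c$. Both structures are combinatorial. The only non-trivial pushout of a weak equivalence along a cofibration takes $0\to x$ to $y\to 1$, so $\D$ is left proper and $\E$ is not. Take $I_\D=\{0\to y,\ x\to 1\}$ and $\G_\D=\{0,y\}$.

Let $\C$ be the sublattice $\{0,1\}$, in which all maps are cofibrations and fibrations and the weak equivalences are the identities. Let $f$ be the map $0\to 1$ and put $\calS=\{f\}$. The meet $\otimes=\wedge\colon\C\times\D\to\E$ is an adjunction of two variables, with $\Hom_l(1,Z)=Z$ and $\Hom_l(0,Z)=1$. We have $f\pp i=i$ for all $i$. The cofibrations of $\D$ are cofibrations of $\E$, and all trivial cofibrations are identities, so $\otimes$ is a left Quillen bifunctor.

Now let $Z=y$. The map $\Hom_l(f,Z)$ is $y\to 1$, which is a weak equivalence in $\D$. So (d) holds. On the other hand, constant simplicial objects are resolutions, and $0$ and $1$ are cofibrant in $\E$. Hence $\map_\E(1,y)$ is empty, whereas $\map_\E(x,y)\simeq\map_\E(0,y)$ is a point. Therefore $Z$ is not local with respect to the map $x\to 1$ of $\calS\pp I_\D$, and (a) fails.
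\end{ex}

\end{document}
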